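\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Rrr}{{\mathbb R}}
\newcommand{\Lb}{\overline{L}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Macaulay's inequalities for the toric $g$-vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley conjectured that the toric $g$-vector of every convex polytope is an
$M$-sequence. We do not settle the conjecture in full. We prove it for three
families of polytopes whose intersection cohomology sheaf need not be a sheaf
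of rings. The first family includes every polytope whose proper faces with
nonzero top $g$-number are pairwise disjoint or nested. The second includes
every polytope in which, for each $j$, any $j$ vertices lie in a face of
dimension less than $2j$, and hence the edge polytope of every graph. The third
consists of the polytopes of dimension at most $7$ whose $3$-faces are
simplices. The proofs use, respectively, a degeneration of noncommuting
operators, a convolution product, and a count of stresses.
\end{abstract}

\maketitle

\section{Introduction}

The $g$-vector of a simplicial polytope is the Hilbert function of a standard
graded commutative algebra, that is, an {\em $M$-sequence}~\cite{Stanley_g}.
When Stanley defined the toric $g$-vector of an arbitrary polytope in
1987~\cite{Stanley_toric}, two properties were left to be extended.
Nonnegativity now follows from Karu's hard Lefschetz theorem~\cite{Karu}. The
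other property is still open;
see~\cite{Billera_Nevo,Braden,Gao_Gui}.

\begin{conjecture}[Stanley]
\label{conjecture_Stanley}
The toric $g$-vector of every convex polytope is an $M$-sequence.
\end{conjecture}

The obstacle is that intersection cohomology is not a ring. Two consequences
of the conjecture hold for all polytopes: Bayer's upper bound
theorem~\cite{Bayer_upper}, and Kalai's theorem that $g_k=0$ forces
$g_{k+1}=0$; see~\cite{Braden} for both. The conjecture itself holds when a
ring can be borrowed from a shallow triangulation, as for Bayer's weakly
neighborly polytopes~\cite{Bayer_weakly}. Billera, Chan and
Liu~\cite{Billera_Chan_Liu} settled the cube by constructing a simplicial
complex. Ehrenborg, Hetyei and Readdy~\cite{EHR} gave combinatorial
interpretations of the toric $g$-vectors of chordal nestohedra, and proposed a
Kruskal--Katona refinement for a class of simple polytopes. Their
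real-rootedness conjectures have since been proved by Xiao~\cite{Xiao} and
Alexandersson~\cite{Alexandersson}.

Here we consider polytopes that need be neither simple nor simplicial. To
each vertex $v$ we attach an operator $X_v$ on the intersection cohomology
sheaf, which replaces the variable $x_v$ of the face ring. These operators
generate all sections, but a single octahedral face prevents them from
commuting. The failure of commutativity can only originate at the following
faces.

\begin{definition}
\label{definition_critical}
A polytope $F$ is {\em critical} if it is not the join of two nonempty faces,
$g_1(F)\geq 2$, and $g_{\lfloor \dim F/2\rfloor}(F)\neq 0$.
\end{definition}

\begin{theorem}
\label{theorem_main}
The toric $g$-vector of a polytope $P$ is an $M$-sequence in each of the
following cases.
\begin{itemize}
\item[(a)] Any two critical proper faces of $P$ are disjoint or nested.
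\item[(b)] For every $j\geq 3$, any $j$ vertices of $P$ lie in a face of
dimension at most $2j-1$.
\item[(c)] The dimension of $P$ is at most $7$ and every $3$-face of $P$ is a
simplex.
\end{itemize}
\end{theorem}

No rationality is assumed. The three parts follow from the stronger
Theorems~\ref{theorem_separated}, \ref{theorem_convolution}
and~\ref{theorem_three}. In~(a) the algebra is obtained by a degeneration
that removes the commutators. In~(b) critical faces may overlap, and the
algebra lives on the dual of intersection cohomology, with a product induced
by addition in the cone over $P$. In~(c) we construct no algebra and prove
Macaulay's inequality directly. Conjecture~\ref{conjecture_Stanley} remains
open for general polytopes, already in dimension $6$.

Section~\ref{section_preliminaries} collects the facts about sheaves that we
use, and Section~\ref{section_operators} constructs the vertex operators.
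Sections~\ref{section_separated}, \ref{section_convolution}
and~\ref{section_three} treat the three parts of Theorem~\ref{theorem_main} in
turn. Section~\ref{section_concluding} describes where the methods stop.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{The toric $g$-vector}

Place a $d$-polytope $P$ in an affine hyperplane of $\Rrr^{d+1}$ that misses
the origin. Both $\emptyset$ and $P$ count as faces. For a face $F$, let
$V(F)$ be its vertex set, let $\rho(F)=\dim F+1$, and let $A(F)$ be the ring of
polynomial functions on the linear span of $F$. The letter $\theta$ always
denotes a linear function, which has degree $1$. A set of vertices {\em spans}
the smallest face containing it, and $F\vee G$ is the smallest face containing
$F$ and $G$.

A face $F$ is the {\em join} of nonempty faces $F_1,\ldots,F_m$ if their vertex
sets partition $V(F)$ and their linear spans are independent. There is a
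unique finest such decomposition, given by the connected components of the
linear matroid on $V(F)$.

The toric $g$-polynomials $g(F,t)=\sum_k g_k(F)\cdot t^k$ are determined by
$g(\emptyset,t)=1$ and, for $F\neq\emptyset$, by the conditions
$\deg g(F,t)<\rho(F)/2$ and
\begin{align*}
t^{\rho(F)}\cdot g(F,1/t)
&=\sum_{G\subseteq F} g(G,t)\cdot(t-1)^{\rho(F)-\rho(G)} .
\end{align*}
In particular $g_1(F)=|V(F)|-\rho(F)$. We put
\begin{align*}
\delta(F)&=\deg g(F,t), & \kappa(F)&=\rho(F)-\delta(F),
\end{align*}
so that
\begin{align}
\label{equation_gap}
\delta(F)<\rho(F)/2<\kappa(F)\quad\text{for $F\neq\emptyset$.}
\end{align}

\subsection{$M$-sequences}

By Macaulay's theorem, a sequence $(1,g_1,g_2,\ldots)$ of nonnegative integers
is an $M$-sequence if and only if $g_{k+1}\leq g_k^{\langle k\rangle}$ for all
$k\geq 1$. We need only the first two of these bounds explicitly. We have
$m^{\langle 1\rangle}=\binom{m+1}{2}$. If $m=\binom{s+1}{2}+j$ with
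$0\leq j\leq s$, then $m^{\langle 2\rangle}=\binom{s+2}{3}+\binom{j+1}{2}$.

\begin{lemma}
\label{lemma_numerical}
For $0\leq b\leq m$ we have
$(m-b)^{\langle 2\rangle}+\min\left(m,\binom{b+1}{2}\right)\leq
m^{\langle 2\rangle}$.
\end{lemma}
\begin{proof}
The number $m^{\langle 2\rangle}$ is the sum of the first $m$ terms of the
sequence $1;\,1,2;\,1,2,3;\ldots$. Read backwards, these terms begin
$j,\ldots,1,s,\ldots,1$, and the first $b$ of them add up to
$m^{\langle 2\rangle}-(m-b)^{\langle 2\rangle}$. The first $s$ terms read form
a permutation of $1,\ldots,s$, and if $j\geq 1$ the next one is $j$. Hence the
sum is at least $\binom{b+1}{2}$ when $b\leq s$, and at least $m$ when $b>s$.
\end{proof}

\subsection{Sheaves}

A {\em sheaf} $N$ assigns a graded $A(F)$-module $N(F)$ to each face, together
with compatible restriction maps $N(F)\to N(G)$ for $G\subseteq F$ that are
$A(F)$-linear and preserve degree. Let $N(\partial F)$ be the module of
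compatible families of sections on the proper faces of $F$, and let $N^!(F)$ be
the kernel of $N(F)\to N(\partial F)$. The sheaf is {\em flabby} if all the
maps $N(F)\to N(\partial F)$ are onto, and {\em free} if all the modules $N(F)$
are free. These notions make sense on any finite poset with a sheaf of graded
rings.

If $N$ is flabby, each element of $N^!(G)$ extends to a compatible family that
vanishes on the faces not containing $G$. Choosing these extensions linearly
gives decompositions of graded vector spaces
\begin{align}
\label{equation_decomposition}
N(F)&\cong\bigoplus_{G\subseteq F}N^!(G)
\end{align}
under which the restrictions are the projections. Consequently, if $N_1$ and
$N_2$ are flabby, then so is the sheaf
$(F_1,F_2)\mapsto N_1(F_1)\otimes N_2(F_2)$ on the product poset, and its
kernels are $N_1^!(F_1)\otimes N_2^!(F_2)$. All tensor products are over
$\Rrr$.

Let $L$ be the combinatorial intersection cohomology sheaf of Barthel,
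Brasselet, Fieseler and Kaup~\cite{BBFK} and Bressler and
Lunts~\cite{Bressler_Lunts}. Write $\Lb(F)$ for the quotient of $L(F)$ by the
action of all linear functions. The following facts rest on Karu's
theorem~\cite{Karu}; see~\cite[Section~2]{Braden}.

\begin{theorem}[Barthel--Brasselet--Fieseler--Kaup, Bressler--Lunts, Karu]
\label{theorem_sheaf}
The sheaf $L$ is free and flabby, and $L(\emptyset)=\Rrr$. Its restriction to
the faces of $F$ is the corresponding sheaf of the polytope $F$. Its sections
over a subcomplex consisting of simplices form the face ring of that
subcomplex, on which $\theta$ acts as $\sum_v\theta(v)\cdot x_v$. For each
nonempty face $F$:
\begin{itemize}
\item[(i)] the space $\Lb(F)$ has Hilbert series $g(F,t)$, and restriction
identifies it with the quotient of $L(\partial F)$ by all linear functions;
\item[(ii)] the module $L^!(F)$ has Hilbert series
$t^{\rho(F)}\cdot g(F,1/t)/(1-t)^{\rho(F)}$.
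\end{itemize}
\end{theorem}

Thus $L(F)$ is generated in degrees at most $\delta(F)$, whereas $L^!(F)$
vanishes in degrees less than $\kappa(F)$. By~\eqref{equation_decomposition},
the degree $0$ part of $L(F)$ is spanned by a section $1$, and the degree $1$
part $L_1(F)$ restricts isomorphically onto $\bigoplus_{v\in V(F)}L_1(v)$. The
next lemma is standard in this theory.

\begin{lemma}
\label{lemma_lifting}
\begin{itemize}
\item[(a)] A morphism from a free sheaf to a flabby sheaf, defined on a lower
order ideal of the poset, extends to the whole poset.
\item[(b)] A degree-preserving endomorphism of $L$ that vanishes on
$L(\emptyset)$ is zero.
\item[(c)] If $F$ is the join of $F_1,\ldots,F_m$, then there is a unique
isomorphism of sheaves $L(G)\cong\bigotimes_i L(G\cap F_i)$ on the faces
$G\subseteq F$ that is the identity for $G=\emptyset$.
\end{itemize}
\end{lemma}
\begin{proof}
For (a), add one element of the poset at a time and lift the images of a
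homogeneous basis. For (b), take a minimal face $F$ at which the endomorphism
is nonzero. It maps the generators of $L(F)$ into $L^!(F)$, and so it vanishes
by~\eqref{equation_gap}. For (c), the tensor product is free and flabby, and at
each $G\neq\emptyset$ its generators have degree less than $\rho(G)/2$ while
its kernel lies in degrees greater than $\rho(G)/2$. Part (a) gives morphisms
in both directions. The argument for (b) shows that they are unique and
mutually inverse.
\end{proof}

\section{Vertex operators}
\label{section_operators}

\begin{proposition}
\label{proposition_operators}
There are endomorphisms $X_v$ of the sheaf $L$ of degree $1$, one for each
vertex of $P$, with the following properties on each module $L(F)$:
\begin{itemize}
\item[(1)] $X_v=0$ if $v\notin F$;
\item[(2)] $\sum_v\theta(v)\cdot X_v$ is multiplication by $\theta$;
\item[(3)] if $F$ is a join, then $X_v$ acts through the tensor factor
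containing $v$;
\item[(4)] $X_uX_v1=X_vX_u1$.
\end{itemize}
\end{proposition}
\begin{proof}
We define the operators on $L(F)$ by induction on $F$. When $F$ is empty or a
vertex, they are prescribed by (1) and (2). If $F$ is a join of at least two
faces, define them by (3), using the finest decomposition. By the uniqueness
in Lemma~\ref{lemma_lifting}(c), this definition is compatible with
restrictions and with coarser decompositions. The other properties are
inherited from the factors.

In the remaining case, choose a basis $B\subseteq V(F)$ of the linear span of
$F$, with dual basis $(\theta_b)_{b\in B}$. Let $\xi_u\in L_1(F)$ be the unique
lift of $X_u1\in L(\partial F)$. The sections $\xi_u$ for $u\in V(F)-B$ project
to a basis of $\Lb_1(F)$. Together with $1$ they therefore extend to a
homogeneous $A(F)$-basis of $L(F)$. For $v\in V(F)-B$, lift $X_v$ from
$L(\partial F)$ by lifting its value on each element of this basis. Since (4)
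holds on $\partial F$, we may choose $X_v\xi_u=X_u\xi_v$. For $b\in B$ set
\begin{align}
\label{equation_basis}
X_b&=\theta_b-\sum_{v\in V(F)-B}\theta_b(v)\cdot X_v .
\end{align}
This operator has the required restriction, because (2) holds on $\partial F$.
Property (2) holds on $L(F)$ by construction. Every commutator is a linear
combination of the commutators $[X_u,X_v]$ with $u,v\notin B$, which gives (4).
\end{proof}

Fix such operators. They make $L(F)$, $L(\partial F)$ and $\Lb(F)$ into graded
modules over the free associative algebra with one generator $x_v$ for each
vertex. The sections $\xi_v=X_v1$ with $v\in V(F)$ form a basis of $L_1(F)$.

\begin{proposition}
\label{proposition_cyclic}
Over the free algebra, the modules $L(F)$, $L(\partial F)$ and $\Lb(F)$ are
generated by~$1$. Moreover, every face $F$ is spanned by at most $\kappa(F)$
vertices.
\end{proposition}
\begin{proof}
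Let $R(F)$ be the commutative polynomial ring in the variables $x_v$ with
$v\in V(F)$. Let $\theta$ act on it as $\sum_v\theta(v)\cdot x_v$, and restrict
by setting variables to zero. Then $R$ is a flabby sheaf, and $R^!(F)$ has a
basis consisting of the monomials whose support spans $F$.
Lemma~\ref{lemma_lifting}(a) gives a morphism $\iota:L\to R$ with $\iota(1)=1$.
Define $\pi:R\to L$ by
\begin{align*}
\pi(x_{v_1}\cdots x_{v_k})
&=\frac{1}{k!}\cdot\sum_{\sigma\in\mathfrak S_k}
X_{v_{\sigma(1)}}\cdots X_{v_{\sigma(k)}}1 .
\end{align*}
This map commutes with restrictions by property (1). It is $A(F)$-linear by
property (2), since the formula is multilinear and $\theta$ commutes with every
$X_v$. By Lemma~\ref{lemma_lifting}(b), the composition $\pi\iota$ is the
identity. Thus $\pi$ is onto, which proves the first statement. Also $\iota$
embeds $L^!(F)$ in $R^!(F)$, so $R^!(F)$ contains a monomial of degree
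$\kappa(F)$.
\end{proof}

\begin{lemma}
\label{lemma_commute}
If no critical face of $F$, including $F$ itself, contains both $u$ and $v$,
then $X_u$ and $X_v$ commute on $L(F)$.
\end{lemma}
\begin{proof}
We use induction on $F$. We may assume that $u,v\in F$, so $F$ is not critical.
If $F$ is a join of two nonempty faces, apply property (3) and induction. If
$g_1(F)\leq 1$, then at most one vertex lies outside a basis $B$, and all the
operators commute by~\eqref{equation_basis}. Otherwise
$2\cdot\delta(F)\leq\rho(F)-3$, that is, $\delta(F)+2<\kappa(F)$. By induction
the commutator maps $L(F)$ into $L^!(F)$. It has degree $2$, so it kills the
generators of $L(F)$.
\end{proof}

When $P$ has no critical proper faces, Lemma~\ref{lemma_commute} makes
$L(\partial P)$ a commutative ring. This is in the spirit of the theorem of
Murai and Nevo~\cite{Murai_Nevo}, who obtain a stacked triangulation of a
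simplicial polytope from the vanishing of a $g$-number. In general the
commutators cannot be avoided.

\begin{example}
\label{example_octahedron}
{\em Let $F$ be an octahedron, so that $g(F,t)=1+2t$ and $\kappa(F)=3$. In
degree $2$ the module $L(F)$ agrees with the face ring of $\partial F$, whose
ideal is generated by three quadrics. If the operators commuted, $L(F)$ would
be a quotient of this face ring. But in degree $3$ the face ring has dimension
$38$, whereas $L(F)$ has dimension $20+2\cdot 10=40$.}
\end{example}

\section{The toric $g$-vector of separated polytopes}
\label{section_separated}

\begin{definition}
The class of {\em separated} polytopes is defined recursively. A polytope $P$
is separated if $g_3(P)=0$, or if it has pairwise disjoint proper faces
$F_1,\ldots,F_s$, where $s\geq 0$, such that each $F_i$ is separated and every
critical proper face of $P$ is contained in some $F_i$.
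\end{definition}

For instance, the faces $F_i$ may be arbitrary polytopes of dimension at most
$5$.

Let $M$ be a graded module over a free algebra, generated by one element of
degree $0$. Call $M$ {\em polycentral} if there are linear forms
$y_1,\ldots,y_r$, spanning all linear forms, such that each $y_j$ commutes with
all the variables on $M/(y_1M+\cdots+y_{j-1}M)$. The conditions on the earlier
forms ensure that this quotient is a module. Quotients of polycentral modules
are polycentral. So are tensor products of polycentral modules in disjoint sets
of variables, as one sees by concatenating the sequences.

\begin{lemma}
\label{lemma_polycentral}
The Hilbert function of a polycentral module is an $M$-sequence.
\end{lemma}
\begin{proof}
Suppose that $y_1,\ldots,y_{j-1}$ commute with all the variables on $M$ itself.
This holds for $j=2$. Let $Y$ be their span, and put
\begin{align*}
M'&=\bigoplus_{i\geq 0}Y^iM/Y^{i+1}M .
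\end{align*}
Let the elements of $Y$ act on $M'$ by raising $i$ by one, and let a fixed
complement of $Y$ act by preserving $i$. Then $M'$ is cyclic and has the same
Hilbert function as $M$. The elements of $Y$ commute with all the variables on
$M'$, and $M'/YM'=M/YM$. Hence $M'$ is polycentral for the same sequence.

On $M$, the commutator of $y_j$ with any linear form commutes with $Y$ and maps
$M$ into $YM$. Therefore it maps $Y^iM$ into $Y^{i+1}M$, and so $y_j$ commutes
with all the variables on $M'$. Repeating this step, we reach a cyclic module
over a commutative polynomial ring with the same Hilbert function as $M$.
\end{proof}

The next lemma shows that relations valid on a suitable face remain valid on
the whole boundary.

\begin{lemma}
\label{lemma_local}
Let $F$ be a proper face of $P$ such that every critical proper face of $P$ is
either contained in $F$ or disjoint from $F$. Let $f$ be a homogeneous
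noncommutative polynomial in the variables of $F$. If $f\cdot 1=0$ in $L(F)$,
then $f\cdot 1=0$ in $L(\partial P)$.
\end{lemma}
\begin{proof}
By property (1), it suffices to prove the following for each proper face $G$ of
$P$, where $H=F\cap G$: if $f$ is homogeneous in the variables of $H$ and
$f\cdot 1=0$ in $L(H)$, then $f\cdot 1=0$ in $L(G)$. We use induction on $G$.
The cases $H=\emptyset$ and $H=G$ are immediate, so we exclude them.

By induction $f\cdot 1$ lies in $L^!(G)$. Since
\begin{align*}
\delta(H)+1\leq(\rho(H)+1)/2\leq\rho(G)/2<\kappa(G),
\end{align*}
the claim holds whenever $\deg f\leq\delta(H)+1$.

To reach higher degrees, consider the following operators on $L(G)$:
\begin{align}
\label{equation_Y}
Y_\theta&=\sum_{v\in V(H)}\theta(v)\cdot X_v
=\theta-\sum_{w\in V(G)-V(H)}\theta(w)\cdot X_w .
\end{align}
By Lemma~\ref{lemma_commute}, the second expression commutes with $X_u$ for
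every $u\in V(H)$. By the first expression, the $Y_\theta$ then commute with
each other, and they depend only on the restriction of $\theta$ to $H$. Thus
they define an action of $A(H)$ on $L(G)$ that commutes with these $X_u$.

Using Proposition~\ref{proposition_cyclic}, choose homogeneous polynomials
$f_1=1,f_2,\ldots,f_N$ in the variables of $H$ such that the sections
$f_i\cdot 1$ form an $A(H)$-basis of $L(H)$. Their degrees are at most
$\delta(H)$. Let $e:L(H)\to L(G)$ be the $A(H)$-linear map sending each
$f_i\cdot 1$ to $f_i\cdot 1$. For $u\in V(H)$ we have relations
$X_uf_i\cdot 1=\sum_j a_{ij}f_j\cdot 1$ in $L(H)$, with $a_{ij}\in A(H)$. After
replacing each $\theta$ by $\sum_{v\in V(H)}\theta(v)\cdot x_v$, these become
polynomial relations of degree at most $\delta(H)+1$. Hence they also hold in
$L(G)$. It follows that $e$ commutes with each $X_u$ for $u\in V(H)$. Since
$e(1)=1$, the map $e$ sends $f\cdot 1$ to $f\cdot 1$ for every $f$ in the
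variables of $H$, and the claim follows.
\end{proof}

\begin{theorem}
\label{theorem_separated}
If $P$ is separated, then the module $\Lb(P)$ is polycentral. In particular,
the toric $g$-vector of $P$ is an $M$-sequence.
\end{theorem}
\begin{proof}
If $g_3(P)=0$, then the cyclic module $\Lb(P)$ vanishes above degree $2$, and
all the operators commute on it by property (4). Otherwise, let
$F_1,\ldots,F_s$ be as in the definition. By induction on dimension, each
$\Lb(F_i)$ is polycentral.

Let $Y$ be the span of the variables $x_w$ with $w$ in no $F_i$, together with
the forms $\sum_{v\in V(F_i)}\theta(v)\cdot x_v$ for all $i$ and $\theta$. By
Lemma~\ref{lemma_commute}, two vertex operators commute on $L(\partial P)$
unless both vertices lie in the same $F_i$. Combining this with property (2)
as in~\eqref{equation_Y}, we see that the elements of $Y$ commute with all the
variables on $L(\partial P)$. By Theorem~\ref{theorem_sheaf}(i) the same holds
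on $\Lb(P)$. It remains to show that $M=\Lb(P)/Y\Lb(P)$ is polycentral.

Suppose that a homogeneous polynomial $f$ in the variables of $F_i$ kills $1$
in $\Lb(F_i)$. By Proposition~\ref{proposition_cyclic}, there is a relation
$f\cdot 1=\sum_j y_jf_j\cdot 1$ in $L(F_i)$, where $y_j\in Y$ and all the terms
involve only the variables of $F_i$. By Lemma~\ref{lemma_local} this relation
holds in $L(\partial P)$, so $f$ kills $1$ in $M$. The variables of different
$F_i$ commute on $M$, and the remaining variables act as zero. Hence $M$ is a
quotient of $\Lb(F_1)\otimes\cdots\otimes\Lb(F_s)$, and so it is polycentral.
The last statement follows from Lemma~\ref{lemma_polycentral}.
\end{proof}

If the critical proper faces of $P$ are pairwise disjoint or nested, take the
$F_i$ to be the maximal ones. By induction $P$ is separated. This proves
Theorem~\ref{theorem_main}(a).

A generic projection of a join of points is a simplicial polytope. We may now
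replace the points by simplicial polytopes of any dimensions.

\begin{corollary}
The toric $g$-vector of a generic projection of a join of simplicial polytopes
is an $M$-sequence.
\end{corollary}
\begin{proof}
Under a generic projection to $\Rrr^d$, a face of dimension $i$ has an image of
dimension $\min(i,d)$. So each proper face of the image is the isomorphic image
of its preimage. The only faces of the join that can be critical are the
factors, and these are pairwise disjoint.
\end{proof}

\section{The convolution algebra}
\label{section_convolution}

We now define a product on the graded dual $\Lb(P)^*$. It is modeled on the
Pontryagin product in the homology of a monoid. It differs from the cup product
that Braden and Proudfoot~\cite{Braden_Proudfoot} construct on the intersection
cohomology of a hypertoric variety.

\begin{theorem}
\label{theorem_convolution}
Suppose that for every $j\geq 3$, each face $F$ of $P$ that is spanned by at
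most $j$ vertices satisfies $g_j(F)=0$. Then $\Lb(P)^*$ has the structure of a
commutative associative graded algebra generated in degree $1$. In particular,
the toric $g$-vector of $P$ is an $M$-sequence.
\end{theorem}
\begin{proof}
For faces $F_1$ and $F_2$, let $A(F_1\vee F_2)$ act on $L(F_1)\otimes L(F_2)$
through $\theta\mapsto\theta\otimes 1+1\otimes\theta$. On the poset of pairs of
faces, with the rings $A(F_1\vee F_2)$, the sheaf $L(F_1\vee F_2)$ is free and
the sheaf $L(F_1)\otimes L(F_2)$ is flabby. By Lemma~\ref{lemma_lifting}(a)
there is a degree-preserving morphism
\begin{align*}
\Delta_{F_1,F_2}:L(F_1\vee F_2)\longrightarrow L(F_1)\otimes L(F_2)
\end{align*}
that is the identity whenever $F_1$ or $F_2$ is empty. After averaging, we may
assume that $\Delta$ is symmetric under the exchange of the two factors.

We first show that $\Delta$ is coassociative. For a triple of faces, put
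$F=F_1\vee F_2\vee F_3$ and consider the $A(F)$-linear map
\begin{align*}
(\Delta_{F_1,F_2}\otimes 1)\circ\Delta_{F_1\vee F_2,F_3}
-(1\otimes\Delta_{F_2,F_3})\circ\Delta_{F_1,F_2\vee F_3}
\end{align*}
from $L(F)$ to $L(F_1)\otimes L(F_2)\otimes L(F_3)$. These maps commute with
restrictions, and they vanish when some $F_i$ is empty. Suppose that one of
them is nonzero, and take a minimal such triple. The image then lies in
$L^!(F_1)\otimes L^!(F_2)\otimes L^!(F_3)$. Some element of a homogeneous basis
of $L(F)$ has a nonzero image. Its degree $j$ satisfies
\begin{align*}
g_j(F)&\neq 0, & j&\geq\kappa(F_1)+\kappa(F_2)+\kappa(F_3)\geq 3 .
\end{align*}
By Proposition~\ref{proposition_cyclic}, the face $F$ is spanned by at most $j$
vertices. This contradicts the hypothesis.

The map $\Delta_{P,P}$ descends to a map $\Lb(P)\to\Lb(P)\otimes\Lb(P)$.
Restricting one factor to the empty face shows that the projection onto degree
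$0$ is a counit. Hence $\Lb(P)^*$ is a commutative associative graded algebra
with a unit.

It remains to prove that this algebra is generated in degree $1$. For
$s\in L(F)$, let $\Delta'(s)$ be the component of $\Delta_{F,F}(s)$ in
$L_1(F)\otimes L(F)$. Define $\mu:L_1(F)\otimes L(F)\to L(F)$ by
$\mu(\xi_v\otimes s)=X_vs$. Property (2) gives
$\mu(\theta 1\otimes s)=\theta s$, and by the counit property
\begin{align*}
\Delta'(\theta s)&=\theta 1\otimes s+(1\otimes\theta)\cdot\Delta'(s).
\end{align*}
Therefore $\mu\Delta'(\theta s)=\theta s+\theta\cdot\mu\Delta'(s)$. It follows
that the map sending a homogeneous section $s$ to
$\mu\Delta'(s)-\deg(s)\cdot s$ is an endomorphism of the sheaf $L$. It vanishes
on $L(\emptyset)$, so it is zero by Lemma~\ref{lemma_lifting}(b). Both $\mu$
and $\Delta'$ descend to $\Lb(P)$. Thus
$\Delta':\Lb_k(P)\to\Lb_1(P)\otimes\Lb_{k-1}(P)$ is injective for $k\geq 1$,
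and the dual multiplication map is onto.
\end{proof}

A polytope of dimension at most $2j-1$ has $g_j=0$, so
Theorem~\ref{theorem_main}(b) follows. Weakly neighborly
polytopes~\cite{Bayer_weakly} are defined by the stronger bound $2j-2$. The
extra dimension admits octahedral faces, which have no shallow triangulation.

The {\em edge polytope} of a finite simple graph is the convex hull of the
vectors $e_a+e_b$, where $ab$ ranges over the edges; see Ohsugi and
Hibi~\cite{Ohsugi_Hibi}. Each $4$-clique of the graph gives an octahedral face,
and two such faces meet whenever the cliques share an edge.

\begin{corollary}
The toric $g$-vector of the edge polytope of any graph is an $M$-sequence.
\end{corollary}
\begin{proof}
Any $j$ vertices of the polytope involve at most $2j$ coordinates. The other
coordinates vanish on a face of dimension at most $2j-1$ that contains these
vertices.
\end{proof}

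\section{The toric $g$-vector of $3$-simplicial polytopes}
\label{section_three}

In this section critical $4$-faces may overlap in any way, as the
cross-polytope faces of a half-cube do, and there is no condition on faces of
higher dimension. We use stresses in the polynomial form due to
Lee~\cite{Lee}. Their use for $g_2$ goes back to Kalai~\cite{Kalai}. The
induction follows the pattern of Daykin's proof of the Kruskal--Katona
theorem~\cite{Daykin}.

Assume that $d\geq 6$ and that all $3$-faces of $P$ are simplices. Let $K$ be
the $3$-skeleton of $P$. A polynomial in variables $z_v$, one for each vertex,
is {\em balanced} if it is killed by $\sum_v\theta(v)\cdot\partial_v$ for every
$\theta$, where $\partial_v=\partial/\partial z_v$. Let $W_k$ be the space of
balanced forms of degree $k$ whose monomials are supported on faces of $K$. It
is dual to the degree $k$ part of the face ring of $K$ modulo all the forms
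$\theta$, and $\partial_vW_k\subseteq W_{k-1}$.

For a $4$-face $F$, let $Q_F$ be the space of all balanced quadratic forms in
the variables of $F$, and put $\Phi_F=Q_F\cap W_2$. Since $F$ is a simplicial
polytope, Theorem~\ref{theorem_sheaf}(i) gives $\dim\Phi_F=g_2(F)$.

\begin{lemma}
\label{lemma_count}
We have $g_2(P)=\dim W_2$ and $g_3(P)\leq\dim W_3+\sum_F\dim\Phi_F$, where $F$
ranges over the $4$-faces.
\end{lemma}
\begin{proof}
The restriction from $L(P)$ to the face ring of $K$ is onto.
By~\eqref{equation_decomposition}, its kernel is isomorphic as a graded vector
space to the sum of the spaces $L^!(F)$ with $\dim F\geq 4$. By
Theorem~\ref{theorem_sheaf}(ii), this sum vanishes in degrees at most $2$. In
degree $3$ only the $4$-faces contribute, each with dimension $g_2(F)$. Now
divide by the linear functions.
\end{proof}

For a vertex $v$, let $S_v$ be the span of the monomials $z_uz_w$ such that
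$\{u,v,w\}$ is a face of $K$. These three vertices need not be distinct.

\begin{lemma}
\label{lemma_direct}
The sum of $S_v$ and the spaces $Q_F$, over all $4$-faces $F$ containing $v$,
is direct.
\end{lemma}
\begin{proof}
The space $Q_F\cap S_v$ is dual to the degree $2$ part of the face ring of the
closed star of $v$ in $\partial F$, modulo all the forms $\theta$. Eliminating
$x_v$ identifies this quotient with the corresponding quotient for the boundary
of the vertex figure of $F$ at $v$. The vertex figure is a simplicial
$3$-polytope, so it has $g_2=0$. Hence $Q_F\cap S_v=0$.

Thus every nonzero element of $Q_F$ involves a monomial $z_uz_w$ such that
$\{u,v,w\}$ is not a face of $K$. All proper faces of $F$ are simplices, so
this set spans $F$. The monomial therefore occurs in no element of $S_v$, and
in no element of $Q_{F'}$ for another $4$-face $F'$ containing $v$.
\end{proof}

\begin{theorem}
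\label{theorem_three}
If all $3$-faces of a polytope $P$ are simplices, then
$g_3(P)\leq g_2(P)^{\langle 2\rangle}$.
\end{theorem}
\begin{proof}
We may assume that $d\geq 6$, since otherwise $g_3(P)=0$. For a set $U$ of
vertices, let $W_k(U)$ and $\Phi_F(U)$ be the subspaces of forms that involve
only the variables of $U$. Put
\begin{align*}
m(U)&=\dim W_2(U), & n(U)&=\dim W_3(U)+\sum_F\dim\Phi_F(U).
\end{align*}
By Lemma~\ref{lemma_count}, it suffices to prove that
$n(U)\leq m(U)^{\langle 2\rangle}$. We use induction on $|U|$, the case
$U=\emptyset$ being trivial.

Pick $v\in U$ and set
\begin{align*}
E&=\partial_vW_2(U), & T&=\partial_vW_3(U), & E_F&=\partial_v\Phi_F(U).
\end{align*}
The kernel of $\partial_v$ consists of the forms that do not involve $z_v$.
Hence, with $b=\dim E$,
\begin{align*}
m(U)-m(U-v)&=b, & n(U)-n(U-v)&=\dim T+\sum_{F\ni v}\dim E_F .
\end{align*}
Denote the last quantity by $c$. Note that $T\subseteq S_v$. We bound $c$ in
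two ways.

First, $T$ and the spaces $\Phi_F(U)$ with $v\in F$ lie in $W_2(U)$. Their sum
is direct by Lemma~\ref{lemma_direct}. Since $\dim E_F\leq\dim\Phi_F(U)$, we
obtain $c\leq m(U)$.

Second, for $\omega\in W_3(U)$, each derivative
$\partial_w\partial_v\omega=\partial_v\partial_w\omega$ lies in $E$. A
quadratic form whose derivatives all lie in $E$ belongs to $\Sym^2E$, so
$T\subseteq\Sym^2E$. The space $E_F\subseteq E$ consists of balanced linear
forms in the variables of $F$, so $\Sym^2E_F\subseteq Q_F\cap\Sym^2E$. Applying
Lemma~\ref{lemma_direct} again, together with $\dim E_F\leq\dim\Sym^2E_F$, we
obtain $c\leq\binom{b+1}{2}$.

The induction hypothesis and Lemma~\ref{lemma_numerical} now give
\begin{align*}
n(U)&\leq(m(U)-b)^{\langle 2\rangle}+\min\left(m(U),\binom{b+1}{2}\right)
\leq m(U)^{\langle 2\rangle}.\qedhere
\end{align*}
\end{proof}

The inequality $g_2\leq\binom{g_1+1}{2}$ is known for all polytopes, and it
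also follows from property (4) and Proposition~\ref{proposition_cyclic}. In
dimension at most $7$ the toric $g$-vector ends at or before $g_3$. This
completes the proof of Theorem~\ref{theorem_main}(c).

\section{Concluding remarks}
\label{section_concluding}

The two algebraic constructions meet opposite obstructions. The vertex
operators can fail to commute at a face whose top $g$-number is nonzero. The
convolution product can fail to be associative at a face that has a nonzero
$g_j$ and is spanned by only $j$ vertices. A general polytope has faces of both
kinds, and we do not know how to combine the two constructions.

The proof of Theorem~\ref{theorem_three} works because each additional class in
degree $3$ comes with a stress in degree $2$ supported on the same $4$-face. An
octahedral face also contributes classes in degree $3$, but it supports no
stress in degree $2$. This leaves the following first case of
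Conjecture~\ref{conjecture_Stanley}.

\begin{question}
{\em Does $g_3\leq g_2^{\langle 2\rangle}$ hold for every polytope whose
$3$-faces are tetrahedra and octahedra?}
\end{question}

Finally, our arguments give Macaulay's inequalities and not the stronger
Kruskal--Katona inequalities considered in~\cite{EHR}. A monomial basis of the
convolution algebra of an edge polytope, described in terms of the graph, would
give a combinatorial interpretation of its toric $g$-vector.

\end{document}
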